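\documentclass{amsart}
\usepackage[hmargin=2.1cm,vmargin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~#1.}\itshape\ }{\par\medskip}

\title{A Structure Theorem for $4$-Connected Graphs with No $K_6^-$-Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_6^-$ be $K_6$ minus an edge. Kawarabayashi and Simon proved that every non-planar $5$-connected graph has a $K_6^-$-minor, and Lo proved this for non-planar $4$-connected graphs of minimum degree at least five. We determine exactly which $4$-connected graphs have no $K_6^-$-minor. Apart from the planar graphs, the $4$-regular graphs on at most nine vertices, and two graphs on seven vertices, they are the subgraphs of the graphs obtained by gluing three recursively defined plane pieces along a $4$-cycle. It follows that a non-planar $4$-connected graph has a $K_6^-$-minor if it has at most two vertices of degree four, if it is quasi-$5$-connected with at least ten vertices, or if it has tree-width at least six. The numbers two and ten are best possible.
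\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Wagner~\cite{Wagner}, a $4$-connected graph has no $K_5$-minor exactly when it is planar. No such description is known for $K_6$. J{\o}rgensen~\cite{Jorgensen} conjectured that the $6$-connected graphs with no $K_6$-minor are apex, and this is known for large graphs~\cite{KNTW}. We study the last step before $K_6$, the graph $K_6^-$ obtained from it by deleting an edge.

Kawarabayashi and Maharry~\cite{KM} found a $K_6^-$-minor in every sufficiently large non-planar graph that is almost $5$-connected, and conjectured that large order is unnecessary for $5$-connected graphs. Lo~\cite{Lo} proved more: every non-planar $4$-connected graph of minimum degree at least five has a $K_6^-$-minor. Kawarabayashi and Simon~\cite{KS} proved the $5$-connected case independently, from their structure theorem for rooted frames. We remove the degree hypothesis and list all the exceptions.

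\begin{definition}[Patches and sporadic graphs]\label{def:patch}
The \emph{patches} on a $4$-cycle $abcd$ are defined recursively.
\begin{itemize}
\item[(P1)] The cycle together with one of the edges $ac$, $bd$ is a patch.
\item[(P2)] The \emph{antiprism} is a patch. It consists of the cycle, a disjoint cycle $pqrs$, and the edges $pa$, $pb$, $qb$, $qc$, $rc$, $rd$, $sd$, $sa$.
\item[(P3)] The union of a patch on $abcx$ and a patch on $axcd$ whose only common vertices are $a,x,c$ is a patch. The same holds with the pairs $a,c$ and $b,d$ exchanged.
\end{itemize}
A \emph{triple patch} is the union of three patches on the same $4$-cycle, no two of which share any other vertex. A graph is \emph{sporadic} if it is $4$-regular with at most nine vertices, or is obtained from $K_{3,3}$ or the triangular prism by adding a vertex adjacent to all six vertices.
\end{definition}

\begin{restated}{\ref{thm:main} (Structure theorem)}
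A $4$-connected graph has no $K_6^-$-minor if and only if it is planar, sporadic, or a subgraph of a triple patch.
\end{restated}

The first item of the following consequence already contains the $K_6^-$ theorems of~\cite{KS} and~\cite{Lo}. A $4$-connected graph $G$ is \emph{quasi-$5$-connected} if there is no set $S$ of four vertices such that $G-S$ is the disjoint union of two graphs with at least two vertices each.

\begin{restated}{\ref{thm:find}}
A non-planar $4$-connected graph has a $K_6^-$-minor if \textup{(a)} it has at most two vertices of degree four, or \textup{(b)} it is quasi-$5$-connected with at least ten vertices, or \textup{(c)} it has tree-width at least six.
\end{restated}

The proof of Theorem~\ref{thm:main} has two parts. We first show that, in a non-planar $4$-connected graph with no $K_6^-$-minor, every plane piece attached at four vertices lies in a patch. It then suffices to draw the graph in three disks with a common boundary. We do this by induction, undoing a contraction supplied by the chain theorem of Qin and Ding~\cite{QD}. We use neither frames nor the results of~\cite{KS,Lo}, and no computer search.

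Theorem~\ref{thm:main} continues a line of characterizations of $4$-connected graphs with an excluded minor. The closest is that of Maharry~\cite{Maharry}, who excluded $K_6$ minus two disjoint edges; the only non-planar examples are then the squares of odd cycles. Induction by vertex splitting is the usual method in this area; see also~\cite{DLM}. Our recursion on quadrilaterals is analogous to the patch graphs of Maharry and Slilaty~\cite{MS}, which occur in Lo's description of the graphs with no $K_{3,4}$-minor. We borrow their word, although the pieces differ. The pairs that we call twins also appear in work of Ding and Qin~\cite{DQ}. The device of making one branch set out of everything beyond the neighborhood of a contracted edge is used in~\cite{KS} for planar contractions.

Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:structure} proves Theorem~\ref{thm:main}, and Section~\ref{sec:find} derives Theorem~\ref{thm:find} and discusses its sharpness.

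\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple; loops and parallel edges are suppressed after contractions and identifications. We often identify a vertex set with the subgraph it induces, and a vertex with a singleton. For a set $X$, we write $N(X)$ for the set of its neighbors outside $X$, and $X+v$ for $X\cup\{v\}$. For disjoint sets, $X\sim Y$ means that some edge joins them. The join of graphs is denoted by $\vee$. A \emph{model} is a list of six disjoint connected sets, pairwise adjacent with at most one exception; thus a graph has a model exactly when it has a $K_6^-$-minor.

A \emph{rooted graph} $(H;a,b,c,d)$ has four distinct, cyclically ordered \emph{roots}. Its other vertices are \emph{inner} and form its \emph{interior}. The possible edges $ab,bc,cd,da$ are the \emph{rim edges}, and $ac,bd$ are the \emph{diagonals}. A path between two roots runs \emph{through the interior} if it has internal vertices and all of them are inner. A \emph{cross} consists of an $a$--$c$ path and a disjoint $b$--$d$ path. A \emph{rooted $K_4$} consists of four disjoint, connected, pairwise adjacent sets containing one root each. We call $H$ a \emph{disk} if it can be drawn in a closed disk with the roots on the boundary in their given order. We call $H$ \emph{tight} if every nonempty set of inner vertices has at least four neighbors. By Menger's theorem, every inner vertex of a tight rooted graph has a fan of four paths to the roots.

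We use four known results.

\begin{lemma}[Seymour~\cite{Seymour}, Thomassen~\cite{Thomassen}]\label{lem:two}
A tight rooted graph is a disk if and only if it has no cross.
\end{lemma}

\begin{lemma}[Fabila-Monroy and Wood~{\cite[Theorem~8]{FW}}]\label{lem:FW}
A $3$-connected graph with four roots that has a cross for every cyclic order of the roots has a rooted $K_4$.
\end{lemma}

\begin{lemma}[Qin and Ding~\cite{QD}]\label{lem:QD}
Let $G$ be a non-planar $4$-connected graph that is neither the square of a cycle nor the line graph of an internally $4$-connected cubic graph. Then $G$ can be reduced to $K_5$ by contracting edges one at a time, so that all intermediate graphs are $4$-connected.
\end{lemma}

Let $V_8$ be the $8$-cycle with its four long chords.

\begin{lemma}[Maharry and Robertson~\cite{MR}]\label{lem:MR}
An internally $4$-connected graph with no subdivision of $V_8$ is planar, has at most seven vertices, is the line graph of $K_{3,3}$, has two vertices whose deletion leaves a cycle, or has four vertices meeting every edge.
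\end{lemma}

Every component of the interior of a tight rooted graph is adjacent to all four roots. Hence a tight disk with an inner vertex has a connected interior and no diagonal. Also, every triangle of a tight disk bounds a face.

A \emph{side} of a $4$-connected graph $G$ is a nonempty set $X$ with $|N(X)|=4$. Let $G_X$ be $G[X\cup N(X)]$ without the edges inside $N(X)$. We root $G_X$ and $G-X$ at $N(X)$; both are tight. The side is \emph{flat} if $G_X$ is a disk for some order of the roots. If $X$ is flat and $G$ is non-planar, then $G-X$ has a cross for that order, by Lemma~\ref{lem:two}. We use these facts without further mention.

\begin{lemma}\label{lem:hub}
Let $H$ be tight with roots $a,b,c,d$ in any order. Suppose that $H$ has a $c$--$d$ path $P$ and a disjoint $a$--$b$ path $Q$ through the interior. Then $P$ can be divided into two subpaths, and there is a connected set of inner vertices outside $P$ adjacent to both subpaths and to $a$ and $b$.
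\end{lemma}

\begin{proof}
The component of $H-P-\{a,b\}$ meeting $Q$ has at least two neighbors on $P$, by tightness.
\end{proof}

The next lemma is a form of Tutte's rerouting argument~\cite{Tutte}.

\begin{lemma}\label{lem:ns}
Let $(H;a,b,c,d)$ be tight, and let $Y_0\ni b,d$ be a connected set avoided by some $a$--$c$ path. Then $Y_0$ is avoided by an induced $a$--$c$ path $P$ such that $H-P$ is connected.
\end{lemma}

\begin{proof}
Choose an induced path $P$ so that the component $Y\supseteq Y_0$ of $H-P$ is maximal, and let $S=N(Y)\cup\{a,c\}$. By maximality, every vertex of $S\setminus\{a,c\}$ separates $a$ from $c$ in $H-Y$. So a component of $H-Y-S$ would have at most two neighbors. By tightness there is none.
\end{proof}

\begin{lemma}\label{lem:link}
Let $(D;a,b,c,d)$ be a tight disk with an inner vertex. There is an induced $a$--$c$ path $L$ through the interior, containing all inner neighbors of $b$, such that $D-b-L$ is connected and adjacent to every internal vertex of $L$.
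\end{lemma}

We call $L$ the \emph{link} of $b$.

\begin{proof}
An $a$--$c$ path $Q$ through the interior cuts off a closed region $\Delta(Q)$ containing $b$. Choose $L$ with $\Delta(L)$ minimal. Then $\Delta(L)\subseteq\Delta(Q)$ for all $Q$, since otherwise a segment of $Q$ would reroute $L$. Take a fan from an inner vertex $y$ to the roots. Two of its paths form such a path $Q$, and its path to $d$ meets $\Delta(Q)$ only in $y$. Thus $y\notin\Delta(L)\setminus L$, and $y$ is joined to $d$ by a path that avoids $L+b$ except possibly at $y$. Finally, a chord of $L$ would contradict minimality or cut off a vertex of $L$ from $d$.
\end{proof}

\section{The Structure Theorem}\label{sec:structure}

\begin{theorem}[Structure theorem]\label{thm:main}
A $4$-connected graph has no $K_6^-$-minor if and only if it is planar, sporadic, or a subgraph of a triple patch.
\end{theorem}

We begin with the easier direction. The \emph{wheel} $W$ is the disk consisting of the four rim edges and one inner vertex adjacent to all roots. A \emph{wheel vertex} is a vertex of degree four whose neighborhood contains a $4$-cycle.

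\begin{lemma}\label{lem:suff}
Planar graphs, sporadic graphs and triple patches have no $K_6^-$-minor.
\end{lemma}

\begin{proof}
As $K_6^-$ has $14$ edges, it stays non-planar after deleting any edge. It has four vertices of degree five, and the branch set of each has two or more vertices or is a vertex of degree at least five. Sporadic graphs are too small for this.

Let $A$ be a rooted graph and $B$ a disk with the same roots, otherwise disjoint, and both containing all rim edges. We claim that if neither $A\cup W$ nor $B+ac+bd$ has a model, then $A\cup B$ has none. Suppose that it has one. If no branch set lies in the interior of $A$, the model restricts to $B+ac+bd$. If none lies in the interior of $B$, contract the parts of the branch sets in $B$ onto the roots. This creates at most one diagonal, so we get a model in a minor of $A\cup W$. Otherwise one branch set lies in each interior, and the other four contain one root each. Since $B$ has no cross, it contains no edge between the branch sets of opposite roots, and $B$ can be replaced by $W$. This proves the claim.

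The union $K_{2,2,3}$ of three wheels has seven vertices and $16$ edges, each in at least two triangles, so its proper minors on six vertices have at most $13$ edges. Let $B$ be the antiprism, or the union of two wheels as in (P3). The graph $B+ac+bd$ becomes planar on deleting either diagonal, so a model would have to contract both. This leaves $K_2\vee C_4$, which has $13$ edges, or a graph on five vertices. By the claim, we may start from $K_{2,2,3}$ and repeatedly replace a wheel by such a $B$ without creating a model. Every triple patch arises from a resulting graph by contracting wheels to diagonals.
\end{proof}

\begin{definition}
A graph is \emph{admissible} if it is $4$-connected, non-planar, and has no $K_6^-$-minor. A \emph{book} is a union of three disks, its \emph{pages}, with the same cyclically ordered roots and disjoint interiors. Rim edges are regarded as belonging to every page. Two adjacent vertices of degree four are \emph{twins} if they have exactly two common neighbors, called their \emph{hubs}.
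\end{definition}

Twins form a flat side in which the hubs are opposite roots. From now on, an antiprism is allowed to lack rim edges, and a side $X$ is an \emph{antiprism side} if $G_X$ is an antiprism.

\subsection{Flat sides and books}

A disk with no diagonal is \emph{solid} if it has two internally disjoint $a$--$c$ paths through the interior, and two such $b$--$d$ paths. A tight disk \emph{splits} at an inner vertex $x$ if, up to rotating the labels, it is the union of tight disks $(D_1;a,b,c,x)$ and $(D_2;a,x,c,d)$ with only the vertices $a,x,c$ in common.

A tight disk $D$ with an inner vertex is solid or splits. Indeed, if it is not solid, then by Menger's theorem we may assume that $\{a,x,c\}$ separates $b$ from $d$ for some inner vertex $x$. This gives tight rooted graphs $D_1,D_2$. A cross in either would extend to a cross in $D$ along a path of a fan from $x$, so both are disks.

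A disk with no diagonal is \emph{round} if its interior is $2$-connected and every root has at least two inner neighbors. Let $D$ be a solid disk with connected interior $I$. For $y\in I$, some component of $I-y$ is adjacent to $a$ and $c$, and some component is adjacent to $b$ and $d$. As there is no cross, one \emph{main} component is adjacent to all roots, and every other component to at most two. Directing each cut vertex toward its main component, we find a block $I'$ such that $I'-y$ lies in the main component of $I-y$ for all $y\in I'$. Call the components of $I-I'$ \emph{appendages}. Contracting each appendage into its neighbor in $I'$ gives a disk in which $I'-y$ is adjacent to all roots for each $y\in I'$. Such a disk is round; note that $|I'|=2$ would give a cross. An appendage has at most three neighbors, so a tight solid disk is itself round.

In a round disk, let $C$ be the oriented outer cycle of the interior. Write $C[y,z]$ for its arc from $y$ to $z$, and $C(y,z)$ for this arc without its ends. Let $a^-\ne a^+$ be the first and last neighbors of $a$ on $C$, and similarly for the other roots, so that $a^-,a^+,b^-,b^+,c^-,c^+,d^-,d^+$ occur in this order. The \emph{corners} are the four disjoint, possibly trivial, arcs
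\[
C[a^+,b^-],\qquad C[b^+,c^-],\qquad C[c^+,d^-],\qquad C[d^+,a^-].
\]
Put $E_a=C[d^+,b^-]$, and define $E_b,E_c,E_d$ by rotation. For any disk $D$, let $D^\times$ be obtained by identifying $a$ with $c$ and $b$ with $d$. A \emph{$C$-path} is a path in the interior with distinct ends on $C$ and no other vertex or edge on $C$.

\begin{lemma}\label{lem:chord}
Let $D$ be a round disk with a rim edge such that $D^\times$ has no model. For every $C$-path $Q$ there is a root $t$ such that both ends of $Q$ lie in $E_t$, and some nonempty set of inner vertices has no neighbors other than $t$ and two inner vertices.
\end{lemma}

\begin{proof}
If the ends of a $C$-path lie in no common $E_t$, we can divide $C$ into four arcs, each containing a corner, with these ends in opposite arcs. The arcs and the path give a minor $K_4^-$, and the two identified vertices complete a model in $D^\times$. Hence the ends of every $C$-path lie in some $E_t$. Call the subarc of $E_t$ between them its \emph{span}.

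Choose a $C$-path $Q'$ whose span $C[y,z]\subseteq E_t$ contains that of $Q$ and is maximal. The set $M=C(y,z)\cup(Q'-\{y,z\})$ is nonempty. Suppose that a path in the interior avoiding $y,z$ joins $M$ to $C(z,y)$. By planarity, some path joins an internal vertex of $Q'$ to a vertex $z'\in C(z,y)$ and otherwise avoids $C\cup Q'$. So there are $C$-paths from $z'$ to $y$ and to $z$. By maximality their spans are $C[z',y]$ and $C[z,z']$. Thus three spans cover all edges of $C$, although each of the four arcs $E_a,\dots,E_d$ has an edge in no other. This contradiction shows that the components of $D-\{t,y,z\}$ meeting $M$ contain no root.
\end{proof}

\begin{lemma}\label{lem:solid}
Let $D$ be a tight solid disk such that $D^\times$ has no model.
\begin{itemize}
\item[(a)] If $D$ has a rim edge, then it is an antiprism.
\item[(b)] Suppose that $D$ has no rim edge, and has three internally disjoint $a$--$c$ paths after $b$ and $d$ are identified. Then $D$ has six inner vertices, all of degree four; the roots $a,c$ have degree three; and $b,d$ have degree two and no common neighbor.
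\end{itemize}
\end{lemma}

\begin{proof}
Let $I$ be the interior and $C$ its outer cycle.

(a) By Lemma~\ref{lem:chord} and tightness, there is no $C$-path, so $I=C$. Every inner vertex is therefore adjacent to two roots, and so is a trivial corner.

(b) Call a corner \emph{free} if two internally disjoint $a$--$c$ paths through $I$ avoid it. Every vertex of $P=C[a^+,b^-]$ can be joined to the boundary arc between $a$ and $b$ by a curve otherwise missing the drawing, and similarly for the other corners. If there are three internally disjoint $a$--$c$ paths through $I$, a corner can therefore meet only the outermost path on its side, and all corners are free. Otherwise, by symmetry, one of the three given paths begins with an $a$--$b$ path through $I$, which separates the other two from that boundary arc. So we may assume that $P$ is free.

Contract $P$ into $b$ and delete the components of $I-P$ missing $C$. This gives a solid disk with connected interior and a rim edge. Contract its appendages to obtain a round disk $D'$, with interior $I'$ and outer cycle $C'$. Since $D$ is tight, every appendage is adjacent to $P$. Hence an inner vertex of $D'$ not adjacent to $b$ has the same neighbors in $D'$ as in $D$. So when Lemma~\ref{lem:chord} is applied to $D'$, the root $t$ must be $b$.

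Let $s'$ and $r'$ be the vertices $a^+$ and $c^-$ of $D'$. We have shown that no $C'$-path ends in $C'(r',s')$. The vertices of this arc thus have degree two in $I'$ and are adjacent to two roots each. So there are exactly two of them, $r$ and $s$, and in $D$ we have
\begin{equation}\label{eq:rs}
N(d)=\{r,s\},\qquad N(r)=\{c,d,s,r'\},\qquad N(s)=\{a,d,r,s'\}.
\end{equation}

Let $U$ be the union of the appendages at $r'$. Then $N(U)\subseteq P\cup\{r',b,c\}$. As $c$ has degree at least three, it has at least two neighbors in $U+r'$. There are two disjoint paths in $U\cup P\cup\{r'\}$ from $N(c)$, one to $r'$ and one to $P$. Otherwise, by Menger's theorem and the connectivity of $U+r'$, a single vertex $y\in U+r'$ separates these sets, and a nonempty subset of $U$ has no neighbors but $y,b,c$. Extend the first path through $C'[s',r']$ (and an appendage at $s'$, if necessary) to $a$, and the second through $P$ to $a$. With $asrc$ we obtain three internally disjoint $a$--$c$ paths through $I$. Hence all corners are free.

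The counterpart of~\eqref{eq:rs} for $b$ now shows that $N(b)$ consists of two adjacent vertices $p,q$ of degree four, with $P=\{p\}$ and $q\sim c$. As $q$ has degree one in $I-p$, it lies in $U$. The other inner neighbor of $p$ is joined to $s$ along $C-\{p,r'\}$, so it is not in $U$. Thus $N(U-q)\subseteq\{q,r',c\}$, and $U=\{q\}$. Hence $q\sim r'$ and $N(c)=\{q,r',r\}$. Symmetrically, $p\sim s'$ and $N(a)=\{p,s',s\}$. Any further inner vertices would be cut off by $\{r',s'\}$. So there are none, and $r'\sim s'$ by tightness.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $X$ be a flat side of an admissible graph $G$. Then $G_X$ is an antiprism or splits, and $G_X$ is a subgraph of a patch on its roots. If $|X|=2$, then $X$ is a pair of twins whose hubs are opposite roots. If $|X|\ge2$, then $X$ contains twins or an antiprism side.
\end{lemma}

\begin{proof}
Suppose that $D=G_X$ is solid. Contracting a cross of $G-X$ shows that $D^\times$ is a minor of $G$. If $G-X$ has a rim edge or an inner vertex, then it is connected, so $(D+ab)^\times$ is a minor as well, and Lemma~\ref{lem:solid}(a) applies. Otherwise $G=D+ac+bd$. In $(G-ac)/bd$, no two vertices separate $a$ from $c$: a pair avoiding the contracted vertex is excluded as $G-ac$ is $3$-connected, and a pair containing it is excluded as $D$ is solid. By Lemma~\ref{lem:solid}(b), $b$ has degree three in $G$, a contradiction.

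So $G_X$ is an antiprism or splits. If it splits at $x$, the nonempty interiors of the two parts are smaller flat sides, and induction shows that $G_X$ lies in a patch. If $|X|\geq 2$ and both interiors have at most one vertex, then $x$ has degree four and is a twin of each of these vertices. The remaining assertions follow by induction.
\end{proof}

In particular, \emph{every admissible book is a subgraph of a triple patch}.

\begin{lemma}\label{lem:np}
Let $G$ be admissible. Suppose that $G-ac$ has a plane drawing, for an edge $ac$, in which some vertex $x\ne a,c$ shares a face with $a$ and a face with $c$. Then $G$ is a book or sporadic.
\end{lemma}

\begin{proof}
The two faces are distinct. Cut the sphere along a curve from $a$ through these faces and $x$ to $c$. This gives a tight disk $(D;a,b,c,d)$, where $b,d$ are the copies of $x$, and $D^\times=G/ac$. Suppose that $D$ splits at $y$. Since $\{x,y\}$ does not separate $G-ac$, the two parts share $a,y,c$. These parts and the edge $ac$ are the pages of a book with roots $a,x,c,y$. If $D$ is solid, Lemma~\ref{lem:solid} applies, since $G-ac$ is $3$-connected. In case~(a), $G-x$ is the prism and $x$ is adjacent to all its vertices. In case~(b), $G$ is $4$-regular on nine vertices.
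\end{proof}

\begin{lemma}\label{lem:types}
The roots and pages of an admissible book on at least six vertices can be chosen so that it has one of the following types.
\begin{description}
\item[Type I] One page is an antiprism, and the others are the diagonals $ac$ and $bd$.
\item[Type II] Two pages have inner vertices, and the third is the diagonal $ac$.
\item[Type III] All three pages have inner vertices.
\end{description}
\end{lemma}

\begin{proof}
Non-planarity forces one diagonal if exactly two pages have inner vertices, and both diagonals if only one has. In the latter case, if that page is not an antiprism, it splits into $(D_1;a,b,c,x)$ and $(D_2;a,x,c,d)$, where we may assume that $D_1$ has an inner vertex. Take the roots $a,b,c,x$ and the pages $D_1$, $D_2+bd$ and $ac$.
\end{proof}

In types I and II we call $ac$ the \emph{axis}; in type I either diagonal may serve. Deleting the axis leaves a graph drawn in the sphere formed by the other two pages. In this drawing every triangle bounds a face, and each of $b,d$ shares a face with $a$ and a face with $c$. We write $X_1,X_2,X_3$ for the interiors of the pages.

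\begin{lemma}\label{lem:theta}
Let $G$ be admissible, and let $G'=G/uv$ be an admissible book of type III with roots $w,b,c,d$, where $w$ is the contracted vertex. If each of $u,v$ has neighbors in at least two of $X_1,X_2,X_3$, then $G$ is sporadic.
\end{lemma}

\begin{proof}
Let $L_i$ be the link of $w$ in page $i$, a $b$--$d$ path. The set $R=G'-w-\bigcup L_i$ is connected, contains $c$, and is adjacent to every internal vertex of every link. By hypothesis, we can number the pages and choose subpaths $M_i\subseteq L_i\cap X_i$ with $M_1\sim u,v$ and $M_2\sim u$ and $M_3\sim v$. Do this with $M=M_1\cup M_2\cup M_3$ as small as possible. Then $M_2,M_3$ are single vertices. Let $B\ni b$ and $D\ni d$ be the components of $\bigcup L_i-M$.

If $B$ is adjacent to both $R$ and $u$, then $M_1$, $M_2\cup D$, $M_3+v$, $B$, $u$, $R$ is a model. By symmetry, neither $B$ nor $D$ is adjacent to both $R$ and $w$. So if one of them is adjacent to $w$, it is a single vertex whose other neighbors lie in $M$. Thus $M$ separates $w$ from $c$ in $G'$, and $M_1$ has distinct ends $x\sim u$ and $x'\sim v$. By minimality, $u$ and $v$ have exactly two neighbors each in $M$. So each has a neighbor in $\{b,d\}$.

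Suppose that they have a common neighbor, say $d$. By symmetry, $x$ is nearer to $b$ than $x'$ on $L_1$. Then $d$, $\{u,x\}$, $M_3\cup B$, $R\cup(M_1-x)$, $v$, $M_2$ is a model. Hence $\{u,v\}$ is matched to $\{b,d\}$, and neither $b$ nor $d$ is adjacent to $R$. Now $c$ and the ends of $M_i$ cut off the rest of $X_i$, which is therefore empty. So $G$ is $4$-regular on nine vertices.
\end{proof}

\subsection{A minimal counterexample}

It remains to show that every admissible graph is a book or sporadic. For the rest of this section, let $G$ be a counterexample with as few vertices as possible. Call an edge $e$ \emph{good} if $G/e$ is $4$-connected and non-planar.

We note that \emph{a $4$-connected sporadic graph with a wheel vertex is a book}. The two non-regular sporadic graphs have no wheel vertex. In a $4$-regular one, if there are $m$ vertices outside the wheel and $1\le m\le4$, they span $2m-2$ edges, so $m\in\{1,4\}$. Thus the graph is $K_5$, the octahedron, or a wheel whose rim is matched to a $K_4$. All three are books, the last with the $K_4$ as its roots.

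\begin{lemma}\label{lem:good}
The graph $G$ has at least eight vertices and has a good edge. For every good edge $uv$, the graph $G/uv$ is a book.
\end{lemma}

\begin{proof}
\emph{Step 1. The order.} The graphs $K_2\vee C_m$ are books. So is $\overline{K_2}\vee\Theta$, where $\Theta$ is a union of three internally disjoint paths with the same ends. The admissible graphs on at most six vertices are $K_2\vee C_3$ and $K_2\vee C_4$. If $G$ has seven vertices, its complement has maximum degree at most two and no $4$-cycle. Write $P_k$ for the path on $k$ vertices. If the complement contains $C_5$, $P_5\cup P_2$ or $C_3\cup2P_2$, then $G$ lies in one of the books above. If it is $C_6\cup P_1$ or $2C_3\cup P_1$, then $G$ is sporadic. Otherwise it lies in $P_6\cup P_1$, $P_4\cup P_3$ or $C_3\cup P_3\cup P_1$. Each of these has two non-adjacent vertices with no common neighbor that cover all edges but one. Contracting this pair in $G$ gives $K_6^-$.

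\emph{Step 2. A good edge.} The square of an even cycle is planar. The square of an odd cycle $1,\dots,n$ is a book with roots $1,2,n-1,n$, whose pages are the square of the path $1,\dots,n$ and the two diagonals. Suppose that $G$ is the line graph of an internally $4$-connected cubic graph $H$. Then $H$ is non-planar and has at least eight vertices. By counting edges, each of the last two outcomes of Lemma~\ref{lem:MR} would make $H$ the cube. So $H$ contains a subdivision of $V_8$, and the line graph of $V_8$ is a minor of $G$. But with $e_i=\{i,i+1\}$ and $f_i=\{i,i+4\}$ modulo $8$, that line graph has the model
\[
\{e_0,e_1,f_1\},\quad\{e_2,e_3,f_3\},\quad\{e_4,e_5\},\quad\{e_6,e_7\},\quad f_0,\quad f_2 .
\]
Hence Lemma~\ref{lem:QD} gives a good edge.

\emph{Step 3. The contraction is a book.} Otherwise $G'=G/uv$ is sporadic, by minimality. Let $w$ be the contracted vertex, and suppose first that it has degree four. Label its neighbors so that $u\sim a,b,c$ and $v\sim a,d,c$. Contracting $ub$ shows that $G'+ab+bc$ is a minor of $G$. This graph is admissible and not a book, so it is sporadic too. Comparing degrees gives $ab,bc\in E(G')$. Similarly $ad,dc\in E(G')$. So $w$ is a wheel vertex, a contradiction.

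Thus $H=G-\{u,v\}$ is $K_{3,3}$ or the prism. As $G$ is not $4$-regular, $u$ and $v$ have a common neighbor. The sets $U=V(H)\setminus N(u)$ and $U'=V(H)\setminus N(v)$ are disjoint, with at most three vertices each and at most five in total. Suppose that $H$ has a perfect matching $f_1,f_2,f_3$ with no edge inside a triangle of $H$, inside $U$, or inside $U'$. Let $f_3$ contain a common neighbor of $u,v$. Then $f_1$, $f_2$, $u$, $v$ and the two ends of $f_3$ form a model.

In $K_{3,3}$ such a matching exists. Indeed, at most three edges are forbidden, each lies in two of the six perfect matchings, and if there are three, then two of them are disjoint and lie in a common matching. So $H$ is the prism, with triangles $p_1p_2p_3$, $q_1q_2q_3$ and edges $f_i=p_iq_i$, and we may assume that $f_3\subseteq U$. Then $v\sim p_3,q_3$, and we may assume that $u\sim p_1,q_1$ and $u\sim f_2$. If $v$ is adjacent to both $f_1$ and $f_2$, say $v\sim p_1$, then $f_2$, $\{q_1,q_3\}$, $v$, $p_1$, $u$, $p_3$ is a model. Otherwise $G-uv$ can be drawn with $u,v$ in two quadrilateral faces of the prism, contrary to Lemma~\ref{lem:np}.
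\end{proof}

A pair $(v,t)$ of adjacent vertices of $G$ is \emph{bad} if $v$ has degree four and $v,t$ have exactly two common neighbors. Our next aim is to exclude bad pairs.

\begin{lemma}\label{lem:bad}
If $(v,t)$ is bad and $u\ne t$ is the neighbor of $v$ not adjacent to $t$, then $G/uv$ is not $4$-connected.
\end{lemma}

\begin{proof}
Suppose that $G'=G/uv$ is $4$-connected, and keep the name $u$ for the contracted vertex. Let $x,y$ be the common neighbors of $v,t$. Then $tux$ and $tuy$ are triangles of $G'$. We recover $G$ by deleting $tu$, adding $v$, and possibly deleting $ux$ or $uy$. If both triangles are faces of a drawing, this can be done inside their union. So $G'$ is non-planar, and hence a book.

Suppose that $G'$ has type III. If both triangles lie in one page, then $G$ is a book. So $tu$ is a rim edge, and we may assume that $x\in X_1$ and $y\in X_2$. Then $u\sim X_3$ in $G$, and by Lemma~\ref{lem:theta} $u$ has no neighbor in $X_1\cup X_2$ in $G$. Making $v$ a root in place of $u$, and putting $u$ in the third page, shows that $G$ is a book.

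So $G'$ has an axis $e$. If $e=tu$, then the two regions bounded by the cycle $txuy$ in $G'-e$, and the star at $v$, show that $G$ is a book. If $e$ lies in neither triangle, then $G-e$ is planar. Vertices that shared a face still do, except possibly for the pair $t,u$. So Lemma~\ref{lem:np} applies with one of the two roots not on $e$, a contradiction. Hence $e\in\{tx,ty,ux,uy\}$.

We record two properties of the antiprism, labeled as in (P2). Contracting $p,q$ into $b$, and then either $r$ into $c$ or $r,s$ into $d$, shows by symmetry that an antiprism can be contracted to give
\begin{itemize}
\item[(A1)] any three prescribed rim edges and an inner vertex adjacent to all roots;
\item[(A2)] all four rim edges and a prescribed diagonal.
\end{itemize}
If $G'$ has type I, the previous paragraph applies to both diagonals, so we may assume that they are $tx$ and $uy$. If $uy\notin E(G)$, then $G$ is a book. Otherwise the diagonals, the rim edge $ty$, the vertex $v$ and (A1) give a model.

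So $G'$ has type II. We may assume that the axis is $ac$, that $x=c$, and that $\{t,u\}=\{a,b\}$ for a common neighbor $b$ of $a,c$ in $G'$. We may also take $b$ to be a root. Indeed, if it is inner, the path $abc$ divides its page into two disks, and we merge the one containing the face $aby$ with the other page. Thus $G'-ac$ is the union of tight disks $D_1,D_2$ with roots $a,b,c,d$ and interiors $X_1,X_2$, where $y\in X_1$ and $X_2$ may be empty. In $G$ we have $N(v)=\{a,b,c,y\}$ and $ab\notin E(G)$.

If $ac\notin E(G)$, placing $v$ in the face $aby$ gives a drawing of $G-vc$ in which $b$ shares faces with $v$ and $c$. This contradicts Lemma~\ref{lem:np}, so $ac\in E(G)$.

As $G'$ is non-planar, $b$ is incident with a non-rim edge $bz$ of $D_2$. Suppose that there is only one. After deleting it, we can draw $ac$ in $D_2$ alongside $abc$, so that both $abc$ and $aby$ are faces. This gives a drawing of $G-bz$ in which $c$ shares faces with $b$ and $z$, again contrary to Lemma~\ref{lem:np}. Hence $b$ has at least two neighbors in $X_2$. Let $L_i$ be the link of $b$ in $D_i$, directed from $a$ to $c$, and let $R_i=D_i-b-L_i$. Let $z\ne z'$ be the first and last inner neighbors of $b$ on $L_2$.

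If $t=b$, then $L_2[a,z]$, $b$, $c$, $R_2\cup X_1$, $v$, $L_2(z,c)$ is a model. So $t=a$, and $L_1$ begins with the edge $ay$. If $b$ has no neighbor in $X_1$ in $G$, then $G$ is a book with roots $a,v,c,d$. So let $y'$ be the first such neighbor on $L_1$, and put $M=L_1[y,y']$ and $R=R_1\cup R_2$. For a neighbor $h\in X_2$ of $b$, deleting $M+h$ from the cycle $L_1\cup L_2$ leaves two arcs $A_h\ni a$ and $C_h\ni c$. They are not both adjacent to $b$, and not both adjacent to $R$, as otherwise
\[
A_h,\ C_h,\ b,\ M\cup R,\ v,\ h\qquad\text{or}\qquad A_h,\ C_h,\ M,\ \{b,h\},\ v,\ R
\]
would be a model. Hence $b$ has no neighbor between $z$ and $z'$ on $L_2$. Since $C_z$ and $A_{z'}$ are adjacent to both $b$ and $R$, the arcs $A_z$ and $C_{z'}$ are adjacent to neither; in particular they equal $\{a\}$ and $\{c\}$. Now $\{z,z',d\}$ cuts off the rest of $X_2$, and $\{y,y',d\}$ cuts off the rest of $X_1$. So $X_2=\{z,z'\}$ and $X_1=\{y,y'\}$, with $y\ne y'$ because $d$ has degree at least four. Thus $G$ is $4$-regular on nine vertices, a contradiction.
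\end{proof}

We shall use the following observation twice. Let $N(v)=\{u,t,x,y\}$ with $t\sim x,y$, and suppose that $G/uv$ is not $4$-connected. Then some $4$-separator $S$ contains $u$ and $v$, and $v$ has a neighbor in every component of $G-S$. Therefore
\begin{equation}\label{eq:cut}
S=\{u,v,t,z\}\text{ for some $z$, and $G-S$ has two components, containing $x$ and $y$ respectively.}
\end{equation}

\begin{lemma}\label{lem:noflat}
Every flat side of $G$ is a single vertex.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flat}, it suffices to exclude twins and antiprism sides.

\emph{Step 1. Twins.} Let $v,t$ be twins with hubs $x,y$, and let $u$ be the fourth neighbor of $v$. By Lemma~\ref{lem:bad}, \eqref{eq:cut} holds. One component, say $U\ni x$, avoids the fourth neighbor of $t$. Then $N(U-x)\subseteq\{x,u,z\}$, so $U=\{x\}$ and $N(x)=S$. Thus some hub is a twin of $v$ and is adjacent to the fourth neighbor of $v$. In particular, every edge at $v$ lies in a triangle.

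Apply this to the twins $x,v$, whose hubs are $t,u$. We have $t\not\sim z$, since otherwise $N(\{v,t,x\})=\{u,y,z\}$. So $u$ is a twin of $x$. Exchanging the roles of $t$ and $x$ shows that $y$ is a twin of $t$. Hence all neighbors of a vertex with a twin have twins. So $G$ is $4$-regular and every edge lies in a triangle. But then no edge is good, contrary to Lemma~\ref{lem:good}.

\emph{Step 2. Antiprisms.} Let $X$ be an antiprism side and let $O=G-X$. Let $G^*=O\cup W$, where the wheel $W$ has inner vertex $z$. Since $O$ is tight and has a cross, $G^*$ is $4$-connected and non-planar.

We first show that $G^*$ has a model. Otherwise it is a book, by minimality and because $z$ is a wheel vertex. It is not $K_5$, as $G$ is not a book, and a book of type I has no wheel vertex. In type III every root has three pairwise non-adjacent neighbors. So $z$ is inner, its four triangles are faces of one page, and $G$ is a book. Thus $G^*$ has type II; let $e$ be its axis.
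\begin{itemize}
\item If $e\notin E(W)$, the four triangles of $W$ are faces. Drawing the antiprism in their union gives a drawing of $G-e$ that contradicts Lemma~\ref{lem:np}.
\item If $e$ is a rim edge of $W$, three of these triangles are faces. The ends of $e$ lie on the fourth face at $z$, so $G^*$ is planar.
\item If $e=zz'$, the other three neighbors of $z$ form a path $x_1hx_2$ with $x_1,x_2\sim z'$. As $z$ is a root of the book, we may assume that $x_i\in X_i$, and $h$ is a root. The path $zx_iz'$ divides page $i$, and $z$ has no other neighbor in $X_i$. So $X_i=\{x_i\}$ by tightness, and the fourth root has degree at most three.
\end{itemize}
Each case is contradictory, so $G^*$ has a model.

By (A2), every graph obtained by contracting $z$ into a neighbor is a minor of $G$, so $\{z\}$ is a branch set. The roots $a,b,c,d$ of $O$ then lie in four pairwise adjacent branch sets $A,B,C,D$, all adjacent to the sixth set $Y_0$. As $O$ is connected, we may assume that these five sets partition it. By (A1), the following holds for every choice of such a model:
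\begin{equation}\label{eq:nolink}
\text{no edge of $O$ joins $A\cup C$ to $B\cup D$.}
\end{equation}
Lemma~\ref{lem:ns} gives an induced $a$--$c$ path $P\subseteq A\cup C$ and an induced $b$--$d$ path $Q\subseteq B\cup D$ with $O-P$ and $O-Q$ connected. By~\eqref{eq:nolink}, a component of $Y=O-P-Q$ missing $Y_0$ would be attached to only one of $P,Q$. So $Y$ is connected. Every root has degree at least two in $O$, so every vertex of $P\cup Q$ has a neighbor in $Y$.

If one vertex separates $P$ from $Q$ in $O$, then it lies in $Y$, and by tightness it is the only inner vertex of $O$. Then $G$ is $4$-regular on nine vertices. So there are two disjoint $P$--$Q$ paths. Partition $Y$ into connected sets $Y_1,Y_2$ containing their respective interiors. If $P$ has at least three vertices, we may assume that $Y_1$ has two neighbors on $P$. Divide $P$ between these neighbors, divide $Q$ between the ends of the two paths, and add $Y_2$ to the part of $Q$ containing the end of its path. With $Y_1$ and $z$, this is a model violating~\eqref{eq:nolink}. So $P$, and similarly $Q$, is an edge. Now Lemma~\ref{lem:hub}, applied to the two $P$--$Q$ paths, gives a model violating~\eqref{eq:nolink}.
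\end{proof}

\begin{lemma}\label{lem:K4}
If $X$ is a side of $G$ with $|X|\ge2$ and $X\cup N(X)\ne V(G)$, then $G-X$ has no rooted $K_4$.
\end{lemma}

\begin{proof}
Otherwise the graph $G^*$ obtained from $G_X$ by making $Z=N(X)$ a clique is a smaller admissible graph. Suppose that it is a book. The four triangles on $Z$ cannot all be faces of a page, or of the sphere. So there is an axis, and it joins two vertices of $Z$. The two triangles on $Z$ avoiding the axis are faces. Hence $X$ is flat, contrary to Lemma~\ref{lem:noflat}.

So $G^*$ is sporadic. If it is not regular, it arises from the prism, and $X$ is a triangle of the prism. If it is $4$-regular, then $X$ spans $2|X|-2$ edges, so $|X|\in\{4,5\}$. By tightness the four edges from $Z$ to $X$ form a matching, and $X$ induces $K_4$ or $W$. In each case $X$ contains twins, contrary to Lemma~\ref{lem:noflat}.
\end{proof}

We say that $t$ \emph{dominates} a vertex $v$ of degree four if $t$ is adjacent to $v$ and to its three other neighbors.

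\begin{lemma}\label{lem:nobad}
The graph $G$ has no bad pair. If $t$ dominates $v$, then every edge $uv$ with $u\ne t$ is good.
\end{lemma}

\begin{proof}
Let $N(v)=\{u,t,x,y\}$ with $t\sim x,y$. Suppose that $G/uv$ is not $4$-connected, and let $U,U'$ be the components in~\eqref{eq:cut}. Neither is a single vertex, which would be a twin of $v$. So $U$ is not flat, and $G_U$ has a $u$--$t$ path and a disjoint $v$--$z$ path. Apply Lemma~\ref{lem:hub}, dividing the $u$--$t$ path, and add the resulting connected set to $z$. With the edges $vu,vt$ this gives a rooted $K_4$ in $G-U'$, contrary to Lemma~\ref{lem:K4}. So $G/uv$ is $4$-connected, and $t\sim u$ by Lemma~\ref{lem:bad}. If $G/uv$ were planar, its triangles $tux,tuy$ would be faces and $G-tu$ would be planar. As $v\sim t,u$, this contradicts Lemma~\ref{lem:np}.
\end{proof}

\subsection{Undoing a contraction}

Fix a good edge $uv$. If some vertex of degree four is dominated, use Lemma~\ref{lem:nobad} to choose the edge so that one of $u,v$ has degree four and is dominated by a vertex outside $\{u,v\}$. Let $G'=G/uv$, with contracted vertex $w$. By Lemma~\ref{lem:good}, $G'$ is an admissible book on at least seven vertices. We examine its flat sides.

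\begin{lemma}\label{lem:w}
The vertex $w$ has degree at least five, and $G'$ has no antiprism side.
\end{lemma}

\begin{proof}
If $w$ has degree four, then $G'-w$ has a $K_4$ rooted at $N(w)$, by Lemmas~\ref{lem:two} and~\ref{lem:FW}. Since $u,v$ are not twins, at least seven edges join them to $N(w)$. This gives a model.

Now let $\{p,q,r,s\}$ be an antiprism side of $G'$, labeled as in (P2). It does not contain $w$ and is not a flat side of $G$. So we may assume that $a=w$, $p\sim u$ and $s\sim v$. This situation is symmetric under exchanging $u,p,q,b$ with $v,s,r,d$. We have $c\not\sim b,d$, since $(q,c)$ and $(r,c)$ are not bad. Hence $H=G'-\{p,q,r,s,w\}$ has a vertex other than $b,c,d$, and is connected by tightness. A \emph{division} is a partition of $H$ into connected sets $X\ni b,d$ and $Y\ni c$ with $Y\sim w$. One exists because there is a cross outside the antiprism.

Each of $u,v$ has at least two neighbors in $H$. Otherwise, say, $N(v)=\{u,p,s,y\}$. Then $y=b$, as $(v,p)$ is not bad. So in any division $Y\sim u$, and $X$, $Y+u$, $p$, $\{r,s\}$, $v$, $q$ is a model.

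\emph{Case 1: some division has $Y\sim u,v$.} Choose one with $X$ maximal. If $X\sim u$, then $X$, $Y$, $\{v,s\}$, $\{p,q\}$, $u$, $r$ is a model. By symmetry $X\not\sim w$. Call $y\in Y$ \emph{essential} if $y=c$ or the component of $Y-y$ containing $c$ is not adjacent to both $u$ and $v$. By maximality, every vertex of $Y$ with a neighbor in $X$ is essential. Take an essential vertex $y$ farthest from $c$ in $Y$. Both $u$ and $v$ have neighbors in $Y-y$, so $Y-y$ has a component $K$ avoiding $c$. No vertex of $K$ is essential, and so $N_{G'}(K)\subseteq\{y,w\}$, a contradiction.

\emph{Case 2: no division has $Y\sim u,v$.} Choose a division with $Y$ maximal, say with $Y\sim u$, and put $B=X-d$. Then $v\sim B$. By maximality, every vertex of $B-b$ adjacent to $Y$ separates $b$ from $d$ in $X$. So a component of $B$ avoiding $b$ would have no neighbors in $G'$ but $d,w$, and hence $B$ is connected. Also $Y\sim B$: otherwise $N_{G'}(Y-c)\subseteq\{c,d,w\}$, so $Y=\{c\}$ and $c\sim d$. Now $d\not\sim Y+u$, since otherwise
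\[
Y+u,\quad B,\quad \{v,s\},\quad \{q,r\},\quad p,\quad d
\]
is a model. All neighbors of $Y$ in $X$ lie on a $b$--$d$ path in $X$. Let $z$ be the last of them, and let $K$ be the component of $X-z$ containing $d$. Then $b\notin K$ and $K\not\sim Y$, so $N_{G'}(K-d)\subseteq\{d,z,w\}$. Hence $K=\{d\}$ and $N_G(d)=\{r,s,v,z\}$. But then $(d,s)$ is bad.
\end{proof}

\begin{lemma}\label{lem:twins}
\begin{itemize}
\item[(a)] If $s,t$ are twins in $G'$, then $w$ is one of their hubs, and the edges of $G$ between $\{s,t\}$ and $\{u,v\}$ form a perfect matching.
\item[(b)] There are no distinct vertices $r,s,t$ such that $r,s$ and $s,t$ are twins in $G'$ with the same hubs.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:w}, $w\ne s,t$. Neither $(s,t)$ nor $(t,s)$ is bad in $G$. So $w$ is a hub, and either we have the stated matching or $\{s,t,u,v\}$ is a clique. Suppose the latter, and let $c$ be the other hub. There is a cross outside the twins, so Lemma~\ref{lem:ns} gives an induced $w$--$c$ path $P$ in $G'-\{s,t\}$ such that $X=G'-\{s,t\}-P$ is connected and adjacent to $s$ and $t$. Put $Y=P-w$. By their degrees, $c$ and $w$ have neighbors in $X$. Thus $s,t,u,v,X,Y$ is a model provided that three of the four adjacencies between $u,v$ and $X,Y$ hold. This is so if $X\sim u,v$. Otherwise, say, $N(u)=\{s,t,v,y\}$ with $y\in Y$. As there is no bad pair, $y\sim v$. So $Y\sim u,v$ and $X\sim v$, and we again have a model.

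(b) By (a), the hubs are $w$ and some $c$, and we may assume that the edges from $\{u,v\}$ to $\{r,s,t\}$ are $ur,ut,vs$. As $(s,c)$ is not bad, $c\sim v$, and so $c$ dominates $s$. By the choice of $uv$, some $y\notin\{u,v\}$ dominates $u$ or $v$. If $y$ dominates $v$, it is a common neighbor of $v$ and $s$, so $y=c$. If $y$ dominates $u$, then $y\sim r,t$, and again $y=c$, since otherwise $\{w,c,y\}$ separates $G'$. In both cases $c\sim u$.

The vertices $r,s,t$ have degree two in the $2$-connected graph $G'-\{w,c\}$. So $H=G'-\{r,s,t,w,c\}$ is connected. It has at least two vertices and is adjacent to $r,t,c$, and also to $v$, which has degree at least four. If $H\sim u$, then $c$, $u$, $H$, $\{s,v\}$, $r$, $t$ is a model. Otherwise $H$ is a side of $G$, and $c$, $v$, $\{r,u\}$, $\{t,s\}$ is a rooted $K_4$, contrary to Lemma~\ref{lem:K4}.
\end{proof}

\begin{lemma}\label{lem:last}
Let $s,t$ be twins in $G'$ with hubs $w,c$, and with fourth neighbors $b,d$ respectively. Neither of the following can hold.
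\begin{itemize}
\item[(a)] $N_{G'}(w)=\{s,t,a,b,d\}$ for some $a\ne c$.
\item[(b)] There are further twins $s',t'$ with hubs $w,a$ and fourth neighbors $b,d$ respectively, and $N_{G'}(w)\subseteq\{s,t,s',t',b,d\}$. Moreover, either $a\ne c$, or $a=c$, $b\sim d$ and $G'$ has eight vertices.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $w\not\sim c$. So $c\not\sim b,d$, since $(s,c)$ and $(t,c)$ are not bad. By Lemma~\ref{lem:twins}(a) and their degrees, each of $u,v$ has a neighbor in $\{b,d\}$.

(a) Let $u\sim s$ and $v\sim t$. The set $Y=V(G)\setminus\{s,t,u,v,a,b,c,d\}$ is nonempty, by the degree of $c$. Suppose that $v\not\sim a$. Then $N(v)=\{u,t,b,d\}$, and $Y+a$ is a side with roots $u,b,c,d$. If $u\sim b$, then $u$, $b$, $\{c,s\}$, $\{d,v,t\}$ is a rooted $K_4$. If $u\sim d$, then $b\sim d$ as $(v,d)$ is not bad, and $u$, $d$, $\{b,v\}$, $\{c,s,t\}$ is a rooted $K_4$. This contradicts Lemma~\ref{lem:K4}. So $v\sim a$, and symmetrically $u\sim a$.

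Since neither $(u,v)$ nor $(v,u)$ is bad, either all four edges between $\{u,v\}$ and $\{b,d\}$ are present, or they form a perfect matching. The matching $ub,vd$ would make $\{s,t,u,v\}$ an antiprism side of $G$. So $u\sim d$ and $v\sim b$, and $\{a,u\}$, $\{b,v\}$, $\{c,s\}$, $\{d,t\}$ is a rooted $K_4$. By Lemma~\ref{lem:K4}, $Y$ is a single vertex $z$. Hence $a\sim c$. If all four edges are present, then $u$, $v$, $\{d,z\}$, $\{s,t\}$, $b$, $\{a,c\}$ is a model. If $a\sim b$, then $\{s,u\}$, $\{t,v\}$, $a$, $\{d,z\}$, $b$, $c$ is a model, and the case $a\sim d$ is symmetric. Otherwise $b\sim d$ by the degree of $b$, and $G$ is $4$-regular on nine vertices.

(b) Let $O=G'-\{w,s,t,s',t'\}$. If $a\ne c$, the deleted set is a flat side, so $(O;a,b,c,d)$ is tight and has a cross.

Suppose that $u,v$ have a common neighbor in $\{b,d\}$, say $b$. Take an induced $b$--$d$ path $Q$ in $O$ such that $Y=O-Q$ is connected and contains $a,c$. It is given by Lemma~\ref{lem:ns} if $a\ne c$, and is the edge $bd$ otherwise. If $d\sim w$, then
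\[
Y\cup\{s',t'\},\quad \{s,t\},\quad b,\quad u,\quad v,\quad Q-b
\]
is a model. If not, then $d\sim Y$ by its degree, and we get a model by moving $t'$ to the branch set of its neighbor in $\{u,v\}$.

So we may assume that the only edges between $\{u,v\}$ and $\{b,d\}$ are $ud$ and $vb$. As $(v,b)$ is not bad, $v$ is not adjacent to both $s$ and $s'$. By the symmetry between the two pairs of twins, let $u\sim s$ and $v\sim t$. If $a=c$, then $G$ is $4$-regular on nine vertices. Otherwise Lemma~\ref{lem:ns} gives an induced $a$--$c$ path $P$ such that $O-P$ is connected and contains $b,d$. Partition $O-P$ into connected sets $B\ni b$ and $D\ni d$. By its degree, $c$ is adjacent to one of them. So
\[
\{s,u\},\quad\{t,v\},\quad (P-c)\cup\{s',t'\},\quad B,\quad D,\quad c
\]
is a model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:suff} and~\ref{lem:flat}, it suffices to show that the counterexample $G$ does not exist.

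Suppose first that $G'$ has a flat side with at least three vertices, and let $X$ be a smallest one. By Lemmas~\ref{lem:flat} and~\ref{lem:w}, it splits at some $x$. Label the roots so that the parts have roots $x,b,c,d$ and $x,d,a,b$, and interiors $Y_1,Y_2$ with $2\ge|Y_1|\ge|Y_2|$. If both are single vertices, they are twins of $x$ with hubs $b,d$, contrary to Lemma~\ref{lem:twins}(b). So $Y_1$ consists of twins $s,t$.

Suppose that their hubs are $b,d$, with $t\sim x$. Then $Y_2+x$ is a smaller flat side, so $|Y_2|\le1$. Hence $x$ has degree four, and $t,x$ are twins with hubs $b,d$. This again contradicts Lemma~\ref{lem:twins}(b). So the hubs are $x,c$, and we may assume that $s\sim b$ and $t\sim d$.

If $|Y_2|=2$, then symmetrically $Y_2$ consists of twins with hubs $x,a$. So $x=w$ by Lemma~\ref{lem:twins}(a), contrary to Lemma~\ref{lem:last}(b). If $|Y_2|=1$, then $Y_1+x$ is a smaller flat side with three vertices. So $Y_2=\emptyset$ and $N_{G'}(x)\subseteq\{s,t,a,b,d\}$. By Lemmas~\ref{lem:w} and~\ref{lem:last}(a), $x\ne w$, and so $c=w$. But $x$ is adjacent to $b$ or $d$, so $(s,x)$ or $(t,x)$ is bad in $G$, a contradiction.

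Hence every flat side of $G'$ has at most two vertices. In particular, $G'$ has type II or III, and each page has at most two inner vertices.

Suppose that $G'$ has type II, with axis $ac$. As $G'$ has at least seven vertices, we may assume that $|X_1|=2$. If $b$ had only one neighbor in $X_2$, then $X_1+b$ would be a flat side. So $X_2$ consists of twins with hubs $b,d$, and by symmetry so does $X_1$. By Lemma~\ref{lem:twins}(a), $w\in\{b,d\}$. After relabeling, this contradicts Lemma~\ref{lem:last}(b).

So $G'$ has type III. Its inner vertices have degree four, so its roots are $w,b,c,d$, say. By Lemma~\ref{lem:theta}, we may assume that $v\not\sim X_2\cup X_3$. Then $X_2,X_3$ are flat sides of $G$, and hence single vertices, and $X_1+v$ is a side with roots $u,b,c,d$. If two of these roots are adjacent, contracting $X_2,X_3$ into the other two contradicts Lemma~\ref{lem:K4}. So they are independent, and $c$ has two neighbors in $X_1$. By Lemma~\ref{lem:twins}(a), each of $u,v$ has exactly one neighbor in $X_1$, and therefore $v\sim b,d$. Thus $G$ is $4$-regular on nine vertices. This final contradiction proves the theorem.
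\end{proof}

\section{Finding a $K_6^-$-Minor}\label{sec:find}

\begin{theorem}\label{thm:find}
A non-planar $4$-connected graph has a $K_6^-$-minor if \textup{(a)} it has at most two vertices of degree four, or \textup{(b)} it is quasi-$5$-connected with at least ten vertices, or \textup{(c)} it has tree-width at least six.
\end{theorem}

\begin{proof}
Let $G$ be admissible with $n$ vertices. We have shown that it is sporadic or a book.

(a) The sporadic graphs, $K_5$ and $K_2\vee C_4$ have at least four vertices of degree four, as do the books of type I. By Lemma~\ref{lem:flat}, a page with $m$ inner vertices has at least $\min\{m,2\}$ inner vertices of degree four. This gives at least three in type III, and in type II when $n\ge7$.

(b) If $n\ge10$, then $G$ is a book and some page has at least two inner vertices. By Lemma~\ref{lem:flat}, $G$ has a side $X$ with $|X|\in\{2,4\}$. At least two vertices lie outside $X\cup N(X)$, so $G$ is not quasi-$5$-connected.

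(c) By induction, every patch has a tree-decomposition of width at most five with its roots in one bag. For (P3), attach the two decompositions to the bag $\{a,b,c,d,x\}$. For (P2), attach $\{b,c,p,q,r\}$ and $\{a,d,p,r,s\}$ to $\{a,b,c,d,p,r\}$. So triple patches have tree-width at most five. A sporadic graph with $n\ge7$ has an independent set of $n-6$ vertices of degree four; for $n=9$ use Brooks' theorem. The complement of this set and the closed neighborhoods of its vertices are the bags of a decomposition of width at most five.
\end{proof}

\begin{remark}
Condition (a) is best possible for every order $n\ge7$. Start with the triple patch $\overline{K_2}\vee\Theta$, where the paths of $\Theta$ have lengths $1,2,3$. It has exactly three vertices of degree four, two of which are twins $s,t$. The wheel at $t$ is a patch on a cycle $sxyx'$. Replace $t$ by twins with hubs $s,y$ and fourth neighbors $x,x'$, and repeat with the new twins. Each step raises the degree of $s$ to five, and preserves $4$-connectivity because it splits a vertex into two adjacent vertices of degree four. We obtain non-planar $4$-connected triple patches with $3n-5$ edges and exactly three vertices of degree four.

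Condition (b) is best possible because the line graph of $K_{3,3}$ is sporadic, non-planar and $4$-connected on nine vertices. It is quasi-$5$-connected, as any two of its vertices have at most two common non-neighbors.
\end{remark}

\section*{Concluding remarks}

A patch with $m$ inner vertices has at most $3m+1$ non-rim edges. So Theorem~\ref{thm:main} also shows that a $4$-connected graph on $n$ vertices with no $K_6^-$-minor has at most $3n-5$ edges. This bound is not new: by adding a universal vertex, it follows from the density theorem for $K_7^-$-minors of Erginsoy~\cite{Erginsoy} and of Kawarabayashi and Simon~\cite{KS7}.

Theorem~\ref{thm:main} completes the $4$-connected case, but it does not describe all graphs with no $K_6^-$-minor. Vertices of degree three bring many more exceptions; for instance, every connected cubic graph on at most $14$ vertices has cycle rank too small to contain $K_6^-$. Also, unlike the frame structure theorem of~\cite{KS}, our theorem does not locate configurations at prescribed roots, and it leaves J{\o}rgensen's conjecture open.

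\end{document}
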